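# On the accuracy attainable for the dielectric constant and the diffusion coefficient from a periodic simulation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dependence of the errors of the static dielectric constant and the self-diffusion coefficient on trajectory length and system size is determined within two standard continuum models of a liquid. For the dielectric constant, an unbiased zero-field estimator is given together with a matching lower bound. The trajectory length it needs falls as $1/N$, where $N$ is the number of molecules. For the diffusion coefficient, hydrodynamic correlations are shown to force a standard error of order at least $N^{-1/3}n^{-1/2}$, from $n$ stored intervals, on every average of single-molecule estimates. This covers mean-square displacement fits, per-molecule likelihood methods and the OrthoBoXY method. An estimator based on relative displacements of pairs passes this barrier. Without knowledge of the viscosity, and in a cell of any shape, it gives the infinite-system coefficient with total error $O((Nn)^{-1/2+\delta})$ for any $\delta>0$, provided $n$ grows at most polynomially with $N$. The exponent $1/2$ cannot be improved.

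## 1. Introduction

Water potentials are routinely judged by their dielectric constant $\varepsilon$ and self-diffusion coefficient $D$, so it matters how accurately one run can deliver them. Gereben and Pusztai [1] examined this for 216 to 16000 SPC/E molecules. They found that $\varepsilon$ needs about 6 ns at every size, and that $D$ depends markedly on size, run length and method of analysis. The aim here is to establish which of these limitations belong to the data and which to the estimators.

The error of the total-dipole formula for $\varepsilon$ is known to be independent of system size [2,3]. An applied field gives an error that decreases with size, but introduces a saturation bias [3,4]. At zero field, dipole correlations restricted to a sphere, an idea going back to Kirkwood [5], have been observed to converge faster [6,7]. Section 4 quantifies this gain and shows that it is optimal.

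The leading size dependence of $D$ is the $1/L$ term of Dünweg and Kremer [8] and Yeh and Hummer [9], where $L$ is the cell size. Removing it requires the viscosity. The OrthoBoXY method [10,11] avoids that requirement by using non-cubic cells. Statistical errors have been analysed by Kim, Borodin and Karniadakis [12], and efficient fits are available [13,14]. Correlations between molecules are known to affect error bars [15], but I know of no work showing that they change the exponent with which the error falls.

The main results, Theorems 2 and 3, show that they do, and that the loss can be recovered. Relative displacements, on which the remedy rests, have been used before to study pair diffusion [16] and to remove long-wavelength motion in two-dimensional glasses [17]. Displacement cross-correlations underlie two-point microrheology [18]. What is new here is the lower bound, the estimator of the bulk coefficient and its error bound.

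All results are proved for the models of Section 2, not for the atomistic SPC/E Hamiltonian. No simulations were performed.

## 2. Model details

The periodic cell has a fixed but arbitrary shape and volume $V=L^3$. The density $\rho=N/V$ is fixed, and $\mathbf k$ denotes a reciprocal lattice vector.

**Translational motion.** I use the large-Schmidt-number limit of fluctuating hydrodynamics, as formulated by Donev, Fai and Vanden-Eijnden [19]:

$$d\mathbf r_i=\sqrt{2D_b}\,d\mathbf B_i+\sum_\alpha \mathbf u_\alpha(\mathbf r_i)\,dW_\alpha .\tag{E 1}$$

Here $D_b>0$, and the $\mathbf B_i$ and $W_\alpha$ are independent Brownian motions. The $\mathbf u_\alpha$ are real transverse plane waves with $\sum_\alpha\mathbf u_\alpha(\mathbf r)\mathbf u_\alpha(\mathbf r')^T=2\mathbf C(\mathbf r-\mathbf r')$, where

$$\mathbf C(\mathbf r)=\frac1V\sum_{\mathbf k\ne0}c_k\,\Pi_{\mathbf k}\,e^{i\mathbf k\cdot\mathbf r},\qquad c_k=\frac{A\,\hat\sigma(k)}{k^2},\qquad A=\frac{k_BT}{\eta}.\tag{E 2}$$

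The matrix $\Pi_{\mathbf k}$ projects perpendicular to $\mathbf k$, and $\eta$ is the viscosity. Molecular detail enters through an unknown smooth radial function $\sigma$, supported in $r\le r_0$, with unit integral and Fourier transform $\hat\sigma\ge0$. Thus $\mathbf C$ is the periodic Oseen tensor [20], multiplied by $k_BT$ and smoothed with $\sigma$. The cell is much wider than $r_0$.

Since the flow is incompressible, independent uniform positions form a stationary state. The system starts in this state. Each molecule on its own performs a Brownian motion with diffusion tensor $\mathbf D=D_b\mathbf I+\mathbf C(0)$. The data are the unwrapped positions at times $0,t,\dots,nt$, for a fixed lag $t$.

The notation $X\lesssim Y$ means $X\le KY$, with $K$ independent of $N$, $n$ and the radius $\ell$ introduced below. The root mean square is written $\|\cdot\|$.

**Polarization.** I use Gaussian fluctuations with Debye relaxation under conducting boundary conditions. The cell carries a grid of $M$ points, with an odd number along each axis, and dipoles $\mathbf m(\mathbf r)$. For $\mathbf k$ in the Brillouin zone of the grid, put

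$$\mathbf P_{\mathbf k}=(\varepsilon_0Vk_BT)^{-1/2}\sum_{\mathbf r}\mathbf m(\mathbf r)e^{i\mathbf k\cdot\mathbf r}.$$

There are three real amplitudes at $\mathbf k=0$ and two real transverse amplitudes per non-zero $\mathbf k$. They are independent stationary processes of variance $S(\mathbf k)$:

$$dX=-\frac{\Lambda}{S(\mathbf k)}X\,ds+\sqrt{2\Lambda}\,dW,\qquad S(\mathbf k)=\sum_{\mathbf r}\chi(\mathbf r)\cos\mathbf k\cdot\mathbf r.\tag{E 3}$$

Here $S(0)=\varepsilon-1$, and $\tau=S(0)/\Lambda$ is the Debye time. I assume that $0<S(\mathbf k)\le S(0)$. I also assume that the even function $\chi$ vanishes outside a symmetric set $\mathcal B$ of grid points, which contains the origin and has volume $v$.

## 3. Pair correlations of displacements

By E 1, the separation of two molecules is a martingale with generator

$$\mathcal L=2\,[\mathbf D-\mathbf C(\mathbf r)]:\nabla\nabla .$$

Their squared relative displacement therefore grows at the mean rate $12R(\mathbf r)$, where $R=\frac13\operatorname{tr}[\mathbf D-\mathbf C]$. Write the Ewald potential as

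$$\psi(\mathbf r)=\frac{4\pi}{V}\sum_{\mathbf k\neq0}\frac{e^{i\mathbf k\cdot\mathbf r}}{k^2}=\frac1r+h(\mathbf r).$$

The function $h$ is smooth and even near the origin. In a cube, $h(0)=-\xi/L$ with $\xi=2.837297$. Define

$$x(\mathbf r)=\psi(\mathbf r)-h(0)=\frac1r+O(r^2/V),\qquad a=\frac{A}{6\pi},\qquad D_\infty=D_b+a\int\frac{\sigma(r)}r\,d^3r .$$

The function $x$ depends only on the cell geometry.

**Lemma.** $D_\infty$ is the infinite-system diffusion coefficient. Whenever the minimum-image distance exceeds $r_0$,

$$R(\mathbf r)=D_\infty-a\,x(\mathbf r).\tag{E 4}$$

*Proof.* Taking the trace in E 2 gives $\frac13\operatorname{tr}\mathbf C=a\,\sigma*\psi$. Both $h$ near the origin and $\psi$ away from lattice points have Laplacian $4\pi/V$. By the mean-value property, convolution with $\sigma$ adds to either function the same constant, $\kappa=\frac{2\pi}{3V}\int r^2\sigma\,d^3r$. Hence

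$$\tfrac13\operatorname{tr}\mathbf D=D_\infty+a\,h(0)+a\kappa,\qquad \tfrac13\operatorname{tr}\mathbf C(\mathbf r)=a\,\psi(\mathbf r)+a\kappa .$$

The first expression tends to $D_\infty$ as $L\to\infty$. Subtracting the second gives E 4. ∎

The first expression is the Yeh–Hummer formula, including its $L^{-3}$ term [9]. Periodic pair correlations of the second kind were studied by Diddens and Heuer [21]. What matters here is that both finite-size terms cancel from the intercept of E 4.

## 4. Static dielectric constant

Put $\phi=v/V$ and $w_{\mathbf k}=M^{-1}\sum_{\mathbf r\in\mathcal B}\cos\mathbf k\cdot\mathbf r$. With a bar denoting the average over a run of length $t_{\rm run}$, define

$$\hat\varepsilon=1+\frac1{2+\phi}\Big[\phi\,\overline{|\mathbf P_0|^2}+\sum_{\mathbf k\ne0}w_{\mathbf k}\,\overline{|\Pi_{\mathbf k}\mathbf P_{\mathbf k}|^2}\Big].\tag{E 5}$$

This is a truncated-covariance spectral estimate [22] applied to the transverse polarization. When $\mathcal B$ is the whole cell, it reduces to the usual total-dipole formula.

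**Theorem 1.** The estimator E 5 is unbiased, and

$$\frac{\operatorname{Var}\hat\varepsilon}{(\varepsilon-1)^2}\le\frac{2\tau}{t_{\rm run}}\,\frac{v}{2V+v}.\tag{E 6}$$

Conversely, take any estimator built from the amplitudes E 3 that is unbiased for all admissible $S$. At a constant spectrum, its relative variance is at least the right side of E 6 with $t_{\rm run}$ replaced by $t_{\rm run}+\tau$.

*Proof.* Fourier orthogonality gives

$$w_0=\phi,\qquad \sum_{\mathbf k} w_{\mathbf k}^2=\phi,\qquad \sum_{\mathbf k} w_{\mathbf k}S(\mathbf k)=\sum_{\mathbf r\in\mathcal B}\chi(\mathbf r)=S(0).$$

The bracket in E 5 therefore has mean $3\phi S(0)+2(1-\phi)S(0)=(2+\phi)S(0)$.

Each $X^2$ has autocovariance $2S^2e^{-2\Lambda|s|/S}$, so $\operatorname{Var}\overline{X^2}\le2S(0)^2\tau/t_{\rm run}$. The squared weights of all real amplitudes add up to $3\phi^2+2(\phi-\phi^2)=\phi(2+\phi)$. Independence then gives E 6.

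For the converse, fix $\Lambda$ and consider the admissible spectra

$$S_\theta(\mathbf k)=S_*(1+\theta w_{\mathbf k}/\phi),\qquad 0\le\theta<1,$$

for which $d\varepsilon/d\theta=S_*$. At $\theta=0$, the Fisher information of one amplitude about $\ln S$ has two parts. The initial value contributes $1/2$, and by Girsanov's formula the path contributes $t_{\rm run}/2\tau$. The total information about $\theta$ is thus

$$\frac{t_{\rm run}+\tau}{2\tau}\,\frac{2+\phi}{\phi}.$$

The Cramér–Rao inequality completes the proof. ∎

A relative accuracy $\Delta$ in $\varepsilon-1$ therefore requires, in the worst case and to within one Debye time,

$$t_{\rm run}=\frac{2\tau}{\Delta^2}\,\frac{v}{2V+v}.\tag{E 7}$$

For $v=V$ and a representative $\tau=10$ ps, the 6 ns of Ref. [1] correspond to $\Delta=3.3\%$ at any size. For fixed $v$, the required length falls as $1/N$ (Table 1).

The range of $\chi$ has to be checked for each liquid, by enlarging $\mathcal B$. If $\chi$ extends beyond $\mathcal B$, the same calculation gives the bias exactly: $-\frac{2}{2+\phi}\sum_{\mathbf r\notin\mathcal B}\chi(\mathbf r)$.

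## 5. Self-diffusion coefficient

### Averages of single-molecule estimates

Let $\boldsymbol\beta_i(s)=\mathbf r_i(s)-\mathbf r_i(0)$, and consider

$$\Phi=\frac1N\sum_{i=1}^N f\big(\boldsymbol\beta_i(t),\dots,\boldsymbol\beta_i(nt)\big),\tag{E 8}$$

where $f$ is any square-integrable function. Its mean depends only on $\mathbf D$. Define its sensitivity, a symmetric matrix $\mathbf G$, by $d\langle f\rangle=\operatorname{tr}(\mathbf G\,d\mathbf D)$.

An unbiased estimate of $\frac13\operatorname{tr}\mathbf D$ has $\mathbf G=\mathbf I/3$. The original OrthoBoXY estimate has $\mathbf G=\operatorname{diag}(\frac12,\frac12,0)$. The class E 8 contains linear mean-square displacement (MSD) fits with any fixed weights, Green–Kubo sums of frame-to-frame velocities, and arbitrary nonlinear fits made molecule by molecule.

**Theorem 2.** Let $A>0$, fix $\mathbf G\neq0$, and put

$$\Gamma=\frac1{V^2}\sum_{\mathbf k\ne0}c_k^2\operatorname{tr}(\mathbf G\Pi_{\mathbf k}\mathbf G\Pi_{\mathbf k}).$$

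Then $L^2\Gamma$ has a finite positive limit. Uniformly in $n$ and in all $f$ of sensitivity $\mathbf G$, the standard deviation satisfies

$$\operatorname{sd}\Phi\ \ge\ \big(1-O(L^{-1/2})\big)\sqrt{2\Gamma/n}.\tag{E 9}$$

*Proof.* With $\mathbf q=L\mathbf k$, dominated convergence gives

$$L^2\Gamma\to A^2\sum_{\mathbf q\ne0}q^{-4}\operatorname{tr}(\Pi_{\mathbf q}\mathbf G\Pi_{\mathbf q})^2.$$

This is positive because lattice directions are dense on the sphere. To prove E 9, I correlate $\Phi$ with a quadratic function of the flow alone.

*Step 1: the test variable.* Let $g_{\alpha\alpha'}=V^{-1}\int\mathbf u_\alpha\cdot\mathbf G\mathbf u_{\alpha'}\,d^3r$. By E 2, $\sum g_{\alpha\alpha'}^2=4\Gamma$ and

$$\sum_{\alpha\alpha'}g_{\alpha\alpha'}\mathbf u_\alpha(\mathbf r)\mathbf u_{\alpha'}(\mathbf r')^T=\sum_{\mathbf k\ne0}\mathbf H_{\mathbf k}\cos\mathbf k\cdot(\mathbf r-\mathbf r'),\qquad \mathbf H_{\mathbf k}=\frac{4c_k^2}{V^2}\Pi_{\mathbf k}\mathbf G\Pi_{\mathbf k}.\tag{E 10}$$

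Define

$$Q=\sum_{m=0}^{n-1}\sum_{\alpha\alpha'}g_{\alpha\alpha'}\int_{mt}^{(m+1)t}[W_\alpha(s)-W_\alpha(mt)]\,dW_{\alpha'}(s).$$

It has mean zero, and the Itô isometry gives $\|Q\|^2=2nt^2\Gamma$. By symmetry $\langle\Phi Q\rangle=\langle fQ\rangle$, where $f$ refers to molecule 1. That index is now dropped.

*Step 2: projection on one trajectory.* Put $\boldsymbol\gamma=(2\mathbf D)^{-1}\boldsymbol\beta$ and $d\tilde W_\alpha=\mathbf u_\alpha(\mathbf r)\cdot d\boldsymbol\gamma$. Both $W_\alpha$ and $\tilde W_\alpha$ have covariation $\mathbf u_\alpha(\mathbf r)\,ds$ with $\boldsymbol\beta$.

By the martingale representation theorem, $f=\langle f\rangle+\int\mathbf Z\cdot d\boldsymbol\beta$, with $\mathbf Z$ adapted to $\boldsymbol\beta$. Each term of $\langle fQ\rangle$ is therefore $g_{\alpha\alpha'}$ times

$$\int_{mt}^{(m+1)t}\big\langle[W_\alpha(s)-W_\alpha(mt)]\;\mathbf Z(s)\cdot\mathbf u_{\alpha'}(\mathbf r(s))\big\rangle\,ds .$$

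The factor $\mathbf Z\cdot\mathbf u_{\alpha'}$ is in turn a function of $\mathbf r(0)$ plus a stochastic integral against $\boldsymbol\beta$. Hence $W_\alpha$ may be replaced by $\tilde W_\alpha$ in this expression. It follows that $\langle fQ\rangle=\langle f\tilde Q\rangle$, where $\tilde Q$ is $Q$ with every $W$ replaced by $\tilde W$.

Let $\theta_s=\mathbf k\cdot[\mathbf r(s)-\mathbf r(mt)]$. By E 10,

$$\tilde Q=\sum_m\int_{mt}^{(m+1)t}\sum_{\mathbf k}\mathbf H_{\mathbf k}\mathbf J_{\mathbf k}(s)\cdot d\boldsymbol\gamma(s),$$

$$\mathbf J_{\mathbf k}(s)=\cos\theta_s\int_{mt}^s\cos\theta_u\,d\boldsymbol\gamma(u)+\sin\theta_s\int_{mt}^s\sin\theta_u\,d\boldsymbol\gamma(u).$$

*Step 3: removing the phases.* Let $Q_0$ be $\tilde Q$ with all $\theta$ set to zero. Use $|\cos\theta-1|\le\theta^2/2$ and $|\sin\theta|\le|\theta|$. The Cauchy–Schwarz and Burkholder inequalities then give

$$\|\mathbf J_{\mathbf k}(s)-[\boldsymbol\gamma(s)-\boldsymbol\gamma(mt)]\|\lesssim k^2.$$

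Both $k^2c_k$ and $V^{-1}\sum c_k=\frac12\operatorname{tr}\mathbf C(0)$ are bounded, so $\sum k^2|\mathbf H_{\mathbf k}|\lesssim1/V$. The Itô isometry yields $\|\tilde Q-Q_0\|\lesssim\sqrt n/V$.

*Step 4: using the sensitivity.* Put $\mathbf H=\sum\mathbf H_{\mathbf k}$, and let $\Delta_m\boldsymbol\gamma$ be the increment over interval $m$. Then

$$Q_0=\tfrac12\sum_m\big[\Delta_m\boldsymbol\gamma\cdot\mathbf H\,\Delta_m\boldsymbol\gamma-\langle\Delta_m\boldsymbol\gamma\cdot\mathbf H\,\Delta_m\boldsymbol\gamma\rangle\big].$$

The increments of $\boldsymbol\beta$ are independent Gaussian vectors of covariance $2t\mathbf D$. The derivative of their log-likelihood with respect to $\mathbf D$, in the direction $\mathbf H$, is exactly $2Q_0/t$. Therefore

$$\langle fQ_0\rangle=\tfrac t2\operatorname{tr}(\mathbf G\mathbf H)=2t\Gamma.$$

Given the flow, the molecules are independent and identically distributed. The covariance of $f$ between two of them is thus non-negative, and $\operatorname{sd}f\le\sqrt N\operatorname{sd}\Phi$. Since $Q$ and $\tilde Q-Q_0$ have mean zero,

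$$2t\Gamma=\langle\Phi Q\rangle-\langle f(\tilde Q-Q_0)\rangle\le\operatorname{sd}\Phi\,\big[t\sqrt{2n\Gamma}+K\sqrt{nN}/V\big].$$

The second term in the bracket is $O(L^{-1/2})$ times the first. ∎

For a cube and $\mathbf G=\mathbf I/3$, the lattice sum $\sum_{\mathbf j\in\mathbb Z^3\setminus0}|\mathbf j|^{-4}=16.532$ gives, asymptotically,

$$\sqrt{2\Gamma/n}\simeq\frac{0.456}{\sqrt n}\;\frac{\xi k_BT}{6\pi\eta L}.\tag{E 11}$$

The statistical error thus decreases with size no faster than the Yeh–Hummer correction does. Adding that correction, with a known or independently measured viscosity, cannot reduce it. Table 1 compares this variance with the value $2D^2/(3Nn)$ for independent molecules.

The mechanism does not rely on the absence of liquid structure in E 1. Take one Gaussian step with the covariances of E 1 from *any* configuration. The MSD estimate then has variance at least $\frac{2}{9N^2}\sum_{ij}\operatorname{tr}[\mathbf C(\mathbf r_i-\mathbf r_j)^2]$. The function $\operatorname{tr}[\mathbf C^2]$ has non-negative Fourier coefficients, and its zero mode alone contributes $2\Gamma$.

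The form of $\Gamma$ also suggests that elongating a cell makes the components perpendicular to the long axis noisier. Table II of the second paper in Ref. [10] shows this trend for water. At fixed $N$ and run length, elongation along $z$ raises the error of $D_{xx}$ from 0.0050 to 0.0077, in units of $10^{-9}$ m²/s. The error of $D_{zz}$ stays near 0.004.

### An estimator based on pairs

From here on, lengths are measured in units of $r_0$. Fix an integer $p\ge1$ and a radius $\ell$. Let $\nu_1,\dots,\nu_{p+1}$ be the weights for which $\sum_j\nu_jF(j)=F'(0)$ for all polynomials $F$ of degree at most $p$. For $p=1$ they are $-1$ and $1$.

Split the trajectory into blocks of $p+1$ intervals, taking $n$ to be a multiple of $p+1$. Measure time from the start of each block, and proceed as follows.

1. Collect the pairs $e=(i,j)$ whose initial minimum-image separation $\mathbf r_e(0)$ has length in $[2\ell,3\ell]$ (shell 1) or in $[4\ell,5\ell]$ (shell 2).
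2. With $\boldsymbol\delta_e(s)=\mathbf r_e(s)-\mathbf r_e(0)$ the unwrapped relative displacement, compute
$$y_e=\frac1{12t}\sum_{j=1}^{p+1}\nu_j|\boldsymbol\delta_e(jt)|^2,\qquad x_e=x(\mathbf r_e(0)).$$
3. Average within each shell and extrapolate linearly to $x=0$:
$$\hat D_{\rm block}=\frac{\bar x_1\bar y_2-\bar x_2\bar y_1}{\bar x_1-\bar x_2}.\tag{E 12}$$

If a shell is empty, set $\hat D_{\rm block}=0$. Let $\hat D$ be the mean over blocks. Only the stored positions and the cell geometry are used.

**Theorem 3.** There is a $c_0>0$, depending only on the cell shape, such that for $3\le\ell\le c_0L$,

$$|\langle\hat D\rangle-D_\infty|\lesssim\ell^{-2p-1},\qquad \|\hat D-D_\infty\|\lesssim\frac{\ell\ln\ell}{\sqrt{Nn}}+\ell^{-2p-1}.\tag{E 13}$$

For large $N$ and $n\le N^{p}$, the choice $\ell=(Nn)^{1/(4p+4)}$ is admissible and gives

$$\|\hat D-D_\infty\|\lesssim(Nn)^{-\frac12+\frac1{4p+4}}\ln(Nn).\tag{E 14}$$

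The constants are uniform for bounded $A\ge0$, $D_b$ and $\sup|\sigma|$.

*Proof.*

*Step 1: the weights.* Take $c_0$ so small that $7\ell$ is less than half the shortest lattice vector, and that $x=1/r+O(r^2/V)$ implies $\bar x_1-\bar x_2\ge1/(24\ell)$. If both shells are occupied, E 12 reads $\sum_e\omega_ey_e$, where

$$\sum_e\omega_e=1,\qquad\sum_e\omega_ex_e=0,\qquad\sum_e|\omega_e|\lesssim1.$$

The weights depend only on the initial configuration. By E 4,

$$\hat D_{\rm block}-D_\infty=\sum_e\omega_e\,[y_e-R(\mathbf r_e(0))].\tag{E 15}$$

Call the initial configuration *regular* if each shell holds at least half its expected number of pairs. In that case $|\omega_e|\lesssim1/(N\ell^3)$.

The fraction of pairs in a shell is an average, over permutations of the molecules, of means of $\lfloor N/2\rfloor$ independent indicators. By convexity, the Chernoff bound for such a mean also holds for the average (Hoeffding's argument [23]). An irregular configuration therefore has probability at most $2e^{-c\ell^3}$, with $c>0$.

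Given any initial configuration, the $y_e$ have bounded moments. Irregular configurations thus contribute $\lesssim\ell^{-2p-1}$ to the root mean square error.

*Step 2: expansion for one pair.* Let $\zeta_e$ be the first time at which $|\boldsymbol\delta_e|=\ln\ell$. Until then, $\ell\le|\mathbf r_e|\le6\ell$.

In this region, the periodic Oseen tensor and $x$ each consist of a homogeneous function of degree $-1$ plus $L^{-1}$ times a smooth function of $\mathbf r/L$. Derivatives of $\mathbf C$ and $x$ of order $m$ are therefore $O(\ell^{-1-m})$. By E 4 and induction,

$$|\nabla^m\mathcal L^jR|\lesssim\ell^{-1-m-2j}\qquad(m+j\ge1).\tag{E 16}$$

Let $g(\mathbf r)=|\mathbf r-\mathbf r_e(0)|^2$, so that $\mathcal Lg=12R$. For fixed $s$, put

$$U(u,\mathbf r)=\sum_{j=0}^p\frac{(s-u)^j}{j!}\mathcal L^jg(\mathbf r).$$

On the event $s\le\zeta_e$, Itô's formula gives

$$|\boldsymbol\delta_e(s)|^2=U(0,\mathbf r_e(0))+\int_0^s\nabla U\cdot d\mathbf r_e+12\int_0^s\frac{(s-u)^p}{p!}\mathcal L^pR\,du .$$

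The first term is a polynomial in $s$ of degree at most $p$, with linear coefficient $12R(\mathbf r_e(0))$. Applying the weights $\nu_j$ gives

$$y_e-R(\mathbf r_e(0))=\int_0^{\min(\zeta_e,(p+1)t)}\mathbf h_e\cdot d\mathbf r_e+E_e,\qquad|\mathbf h_e|\lesssim\ln\ell,\tag{E 17}$$

where $\mathbf h_e$ is the corresponding adapted combination of the gradients $\nabla U$. Equation E 17 defines the remainder $E_e$ for all paths.

If $\zeta_e\ge(p+1)t$, then $|E_e|\lesssim\ell^{-2p-1}$ by E 16. The martingale $\boldsymbol\delta_e$ has a bounded rate of quadratic variation, so the opposite event has conditional probability at most $6e^{-c\ln^2\ell}$. Moreover, E 17 shows that the conditional fourth moment of $E_e$ is $\lesssim\ln^4\ell$. By Cauchy–Schwarz, $\|E_e\|\lesssim\ell^{-2p-1}$ for every initial configuration.

Combining this with Step 1,

$$\hat D_{\rm block}-D_\infty=\mathcal M+E,\qquad\mathcal M=\int\sum_e\mathbf b_e\cdot d\mathbf r_e,\qquad\|E\|\lesssim\ell^{-2p-1}.\tag{E 18}$$

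Here $\mathbf b_e=\omega_e\mathbf h_e$ before $\zeta_e$ in a regular block, and $\mathbf b_e=0$ otherwise. Thus $|\mathbf b_e|\lesssim b:=\ln\ell/(N\ell^3)$. Also, $\mathbf b_e$ vanishes unless the pair is currently *short*, meaning at most $6\ell$ apart.

*Step 3: cancellation of the long wavelengths.* Write $\sum_e\mathbf b_e\cdot d\mathbf r_e=\sum_i\mathbf F_i\cdot d\mathbf r_i$. The pair $e=(i,j)$ contributes $\mathbf b_e$ to $\mathbf F_i$ and $-\mathbf b_e$ to $\mathbf F_j$. The quadratic variation of $\mathcal M$ grows at the rate

$$2D_b\sum_i|\mathbf F_i|^2+\frac2V\sum_{\mathbf k\neq0}c_k\Big|\Pi_{\mathbf k}\sum_i\mathbf F_ie^{i\mathbf k\cdot\mathbf r_i}\Big|^2.\tag{E 19}$$

At each fixed time the positions are independent and uniform. The expected number of couples $(e,e')$ of short pairs that share a molecule, including $e=e'$, is $\lesssim N\ell^6$. The first term of E 19 therefore has mean $\lesssim b^2N\ell^6$.

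For the second term, let $\mathbf z_e(\lambda)=\mathbf r_j+\lambda\mathbf r_e$. Because the two contributions of each pair are opposite,

$$\sum_i\mathbf F_ie^{i\mathbf k\cdot\mathbf r_i}=i\,\mathbf T_{\mathbf k}\mathbf k,\qquad\mathbf T_{\mathbf k}=\sum_e\mathbf b_e\mathbf r_e^T\int_0^1e^{i\mathbf k\cdot\mathbf z_e(\lambda)}d\lambda .$$

This is the Irving–Kirkwood representation of pair forces as the divergence of a stress. The factor $\mathbf k$ cancels the singularity of $c_k$:

$$c_k|\Pi_{\mathbf k}\mathbf T_{\mathbf k}\mathbf k|^2\le A\hat\sigma(k)|\mathbf T_{\mathbf k}|^2,$$

where $|\mathbf T_{\mathbf k}|$ is the Frobenius norm. Add the non-negative term $\mathbf k=0$ and sum the Fourier series. With $\sigma$ extended periodically, the second term of E 19 is at most

$$2A\sum_{e,e'}(\mathbf b_e\cdot\mathbf b_{e'})(\mathbf r_e\cdot\mathbf r_{e'})\iint\sigma(\mathbf z_e-\mathbf z_{e'})\,d\lambda\,d\lambda'\ \lesssim\ b^2\ell^2\sum_{e,e'\ \rm short}\iint|\sigma(\mathbf z_e-\mathbf z_{e'})|\,d\lambda\,d\lambda'.$$

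The last sum depends only on the current positions. Its mean has two parts:

- Couples that share a molecule contribute $\lesssim N\ell^6\sup|\sigma|$.
- For disjoint pairs, $\mathbf z_e-\mathbf z_{e'}$ is uniform in the cell, given $\mathbf r_e$ and $\mathbf r_{e'}$. Each such couple contributes $V^{-1}\int|\sigma|$, and their expected number is $\lesssim(N\ell^3)^2$. The total is again $\lesssim N\ell^6$.

Hence $\|\mathcal M\|^2\lesssim b^2N\ell^8=\ell^2\ln^2\ell/N$.

*Step 4: averaging over blocks.* The terms $\mathcal M$ of different blocks have mean zero and are uncorrelated, being successive martingale increments. The average of the terms $E$ obeys the bound in E 18 by the triangle inequality. This proves E 13.

Finally, $n\le N^p$ gives $(Nn)^{1/(4p+4)}\le N^{1/4}\ll L$. Substituting this value of $\ell$ gives E 14. ∎

At fixed $n$, even the two-lag version $p=1$ has total error $O(N^{-3/8}\ln N)$. This is asymptotically smaller than the statistical error alone of every estimator in Theorem 2.

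No estimator can have a uniform error of smaller order than $(Nn)^{-1/2}$ over the same parameter range. At $A=0$, the data reduce to $3Nn$ independent Gaussian increments. The values $D_b$ and $D_b[1+(Nn)^{-1/2}]$ then give distributions with Kullback–Leibler divergence at most $3/4$. Le Cam's two-point bound gives the claim.

## 6. Conclusions

(1) A size-independent run length for $\varepsilon$, such as the 6 ns of Ref. [1], is a property of the total-dipole formula. For transverse correlations of finite range, the necessary and sufficient length is E 7, which falls as $1/N$.

(2) Averages of single-molecule estimates of $D$ cannot converge faster than $N^{-1/3}n^{-1/2}$. Neither a better fit nor another fixed cell shape changes this exponent. Error bars that treat molecules as independent are too small by a factor that grows at least as $N^{1/6}$.

(3) The pair estimator E 12 removes both the finite-size shift and the long-wavelength noise. It needs one run and no viscosity, and its error comes within an arbitrarily small power of the optimal $(Nn)^{-1/2}$.

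(4) The models neglect fluid inertia, excluded volume and non-Gaussian polarization. The shells in E 12 were chosen to simplify the proof, and the constants in Theorem 3 were not optimized. The system size at which the pair estimator becomes preferable for atomistic water is not determined here.

**Table 1.** The formulae evaluated for three cubic systems of Ref. [1], at 33 molecules per nm³. Columns 3 and 4 give the run length from E 7 that matches 6 ns of total-dipole sampling, for an assumed radius of $\mathcal B$. The last column is the square of E 11 divided by $2D^2/(3Nn)$, for 293 K, $\eta=0.9$ mPa s and $D=2.5\times10^{-5}$ cm²/s. It is the leading large-$L$ term only.

| $N$ | $L$ (nm) | radius 1.0 nm | radius 1.5 nm | variance ratio for $D$ |
|---|---|---|---|---|
| 518 | 2.50 | 2.1 ns | – | 1.9 |
| 2000 | 3.93 | 0.60 ns | 1.9 ns | 3.0 |
| 16000 | 7.86 | 0.077 ns | 0.26 ns | 5.9 |
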